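# A Sharp Criterion for T-wave Inversion in the Fast-Sodium Limit of the FK3V Cardiac Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The T wave of the electrocardiogram records the recovery of the ventricles, and its inversion is a common sign of damaged tissue. In simulations of the three-variable Fenton-Karma cable, Angelaki *et al.* found that a long and deep defect in the voltage diffusion coefficient inverts this wave. Here we prove the effect and determine its threshold in the limit of a fast sodium current, keeping the full nonlinear plateau kinetics. For a general diffusion profile, the T wave is the sum of a positive wave due to the stimulus and a negative wave due to the conduction delay. At a distant electrode, a scar inverts it if and only if the delay exceeds a critical value. For a scar of length $L_s$ and relative diffusion coefficient $1+\lambda$, the transition curve is $L_s[(1+\lambda)^{-1/2}-1]=\text{const}$. The same condition is sufficient at every electrode distance, so a scar of any length and position inverts the wave once it is deep enough. We also recover the diffusion profile from a single limiting pseudo-electrocardiogram.

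**A scar weakens the electrical coupling between cardiac cells and slows the action potential (AP). Simulations of the three-variable Fenton-Karma (FK3V) model have shown that this alone can invert the T wave of the computed electrocardiogram (pseudo-ECG). They leave open which property of the scar is responsible, and why a healthy cable of identical cells has an upright T wave at all. Both questions can be answered exactly when the sodium current is fast. The upright wave comes from charge that the stimulus delivers after the sodium gates have closed. The inverted wave appears when the travel time of the AP outweighs that charge.**

## I. INTRODUCTION

Each heartbeat begins with an AP whose upstroke is driven by a brief sodium current. A much slower balance of calcium and potassium currents then returns the cells to rest. In the ventricles, the first process generates the QRS complex and the second generates the T wave. Ischemic damage uncouples the cells and alters both.

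Angelaki *et al.* [1] studied uncoupling in a cable of FK3V cells [2]. They lowered the diffusion coefficient on one interval and varied its length, for three positions and four depths. Inversion occurred for sufficiently long and deep defects, but never for defects in the last third of the cable. Their evidence is numerical, they give no threshold law, and they leave the inverse problem open.

Several earlier ideas bear on these observations. Electrocardiography has long separated a primary T wave, due to differences between APs, from a secondary one, due to the order of activation [3,4]. Simple models of T-wave polarity likewise start from prescribed APs [5]. Eikonal equations for the activation time have been derived by formal asymptotics [6]. Biktashev and co-workers showed that sodium inactivation can extinguish a front, and introduced limits in which the sodium current and its gate are accelerated together [7]. Our limit is a variant of theirs. Electrotonic changes in AP duration are analyzed in Refs. [8,9], and the detection of damaged regions in Refs. [10,11]. We know of no proof of scar-induced inversion, or of a threshold for it, that starts from an ionic cable model.

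In this work we give such a proof. We do not assume that the front propagates or that the AP has a given shape. Both are derived, uniformly over a class of diffusion profiles (Theorem 1). This yields a formula for the T wave, a sharp inversion criterion (Theorem 2), and a solution of the limiting inverse problem. The results are asymptotic, and no simulations are reported.

## II. METHODS

### A. The three-variable model for a single beat

The normalized voltage satisfies

$$u_t=(D(x)u_x)_x+\frac{v}{\tau_d}f(u)+h(u,w)+J(x,t),\qquad 0<x<L, \tag{1}$$

with zero flux at both ends. Here $f(u)=(1-u)(u-u_c)_+$ and

$$h(u,w)=\begin{cases}-u/\tau_0,&u<u_c,\\ -1/\tau_r+wS(u)/\tau_{si},&u>u_c,\end{cases}\qquad S(u)=\frac{1+\tanh[k(u-u_c^{si})]}{2}. \tag{2}$$

At $u=u_c$, $h$ may take any value within its jump. If $t_a(x)$ is the time at which the cell at $x$ first crosses $u_c$, its gates are

$$v=e^{-(t-t_a)_+/\tau_v},\qquad w=e^{-(t-t_a)_+/\tau_w}, \tag{3}$$

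where $\tau_v=\tau_v^+$ and $\tau_w=\tau_w^+$. The stimulus $J$ equals $J_{\rm amp}>0$ for $x\le a$ and $t\le\tau_p$, and is zero otherwise. Initially $u=1$ on $[0,a]$ and $u=0$ elsewhere.

This form of the model contains three idealizations.

1. The gates do not reopen. Equation (3) solves the FK3V gate equations until a cell falls below threshold, so it covers every beat in which no cell fires twice.
2. The slow inward current is omitted below threshold, where it is less than $1.3\times10^{-8}\ \mathrm{ms}^{-1}$.
3. The upstroke of the stimulated cells is replaced by the initial condition.

Our statements hold for every solution of (1)–(3), so uniqueness is not needed.

Reference [1] uses the modified Beeler-Reuter (MBR) parameters. In milliseconds, these are $\tau_d=0.25$, $\tau_v=3.33$, $\tau_0=8.3$, $\tau_r=50$, $\tau_{si}=44.84$ and $\tau_w=667$, together with $u_c=0.13$, $u_c^{si}=0.85$ and $k=10$. We assume that $h$ jumps downward at $u_c$, as it does for this set. Then, with $K_0=k/(2\tau_{si})$,

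$$h(u,w)-h(u',w')\le K_0(u-u')+|w-w'|/\tau_{si}\qquad(u>u'). \tag{4}$$

### B. The fast-sodium limit and the role of the diffusion coefficient

After a cell fires, its sodium conductance is

$$\frac{v}{\tau_d}=\frac1{\tau_v}\exp\left[\frac{t_{\rm Na}-(t-t_a)}{\tau_v}\right],\qquad t_{\rm Na}=\tau_v\ln\frac{\tau_v}{\tau_d}. \tag{5}$$

Thus $t_{\rm Na}$ measures how long the sodium current holds $u$ near 1. For the MBR set, $t_{\rm Na}=8.6$ ms.

The *fast-sodium limit* is $\tau_v\to0$ with $t_{\rm Na}>0$ fixed, so that $\tau_d/\tau_v\to0$. This one-parameter family passes through the MBR values. The slow kinetics and the stimulus are unchanged along it.

Let $\phi(\xi-c_*\sigma)$ be the decreasing front of the scalar equation

$$u_\sigma=u_{\xi\xi}+f(u) \tag{6}$$

that joins 1 to 0, with $\phi(0)=u_c$. Its speed $c_*>0$ is unique. Define the conduction velocity, the travel time and the total delay by

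$$c(x)=c_*\sqrt{\frac{D(x)}{\tau_d}},\qquad \theta(x)=\int_a^x\frac{dx'}{c(x')},\qquad t_L=\theta(L), \tag{7}$$

with $\theta=0$ on $[0,a]$.

We use centimeters and milliseconds, and fix any constant $M$. A profile is *admissible* if

$$0<D\le M,\qquad |(\sqrt D)'|\le M,\qquad t_L\le M. \tag{8}$$

It may depend on $\tau_v$ and may contain any number of scars. In the coordinate $y=\int_0^x dx'/\sqrt D$, the diffusion term is $u_{yy}+\beta u_y$, where $\beta=(\sqrt D)'$. We write $y_a=y(a)$.

Three reference solutions describe the plateau. Each equals 1 for $0\le t\le t_{\rm Na}$, and afterwards

$$\begin{aligned}U'&=h(U,e^{-t/\tau_w}),\\ U_J'&=h(U_J,e^{-t/\tau_w})+J(0,t),\\ p_t&=(Dp_x)_x+h(p,e^{-t/\tau_w})+J(x,t),\end{aligned} \tag{9}$$

with zero flux for $p$. They represent an unstimulated cell, a stimulated cell, and a cable whose cells all fire at once. By (4), these problems are well posed and obey the comparison principle.

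### C. Analytical tools

We use one published theorem, a special case of Theorem 1.3(iii) of Zlatoš [12].

**Front stability.** *Fix $0<\delta<1-u_c$ and $\kappa,W>0$. Every solution of (6) on the line with*

$$(1-\delta)\mathbf 1_{\xi\le0}\le u(\xi,0)\le\min\{1,e^{-\kappa(\xi-W)}\} \tag{10}$$

*satisfies $\sup_\xi|u-\phi(\xi-c_*\sigma-b)|\to0$ as $\sigma\to\infty$, for some shift $b$. The convergence is uniform over the data (10).*

Comparison with the two extreme data in (10) gives a uniform bound $|b|\le B_0$.

Below, $C$ denotes constants that depend on the fixed parameters, on $M$ and on a time horizon $t_{\max}$, but not on $\tau_v$ or the profile.

**Lemma 1.** *Let $u_1,u_2\in[0,\bar u]$ solve*

$$\partial_tu_i=\partial_y^2u_i+\beta\,\partial_yu_i+h(u_i,w_i)+F_i,\qquad 0\le w_i\le1,$$

*for $t_1\le t\le t_{\max}$, on the part $I$ of the cable where $|y-y_0|\le Y$. Then*

$$|u_1-u_2|(y_0,t)\le C\Big[\sup_I|u_1-u_2|(\cdot,t_1)+\int_{t_1}^t\sup_I\big(|w_1-w_2|+|F_1-F_2|\big)dt'+\bar u e^{-Y}\Big].$$

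*Proof.* Put $z=u_1-u_2$ and $\varepsilon(t)=\sup_I(|w_1-w_2|/\tau_{si}+|F_1-F_2|)$. Where $z>0$, (4) gives $z_t\le z_{yy}+\beta z_y+K_0z+\varepsilon$. The function

$$e^{(K_0+M+1)(t-t_1)}\Big[\sup_I|z(\cdot,t_1)|+\int_{t_1}^t\varepsilon+\bar u\,\frac{\cosh(y-y_0)}{\cosh Y}\Big]$$

is a supersolution. It dominates $z$ initially and at $|y-y_0|=Y$, and its outward derivative at a cable end is nonnegative. Hence it bounds $z$. The same argument bounds $-z$. ∎

**Lemma 2.** *The function $p$ is nonincreasing in $x$, and $U\le p\le U_J$. For $t\le t_{\max}$ it is $C$-Lipschitz in $t$, and*

$$p-U\le Ce^{-(y-y_a)}\quad(y>y_a),\qquad U_J-p\le Ce^{-(y_a-y)}\quad(y<y_a).$$

*Proof.* The ordering follows by comparison. Lemma 1, applied to the pairs $(p,U)$ and $(p,U_J)$, gives the exponential bounds. Applied to $p$ and a time translate of $p$, it gives the Lipschitz bound.

For monotonicity, smooth $h$ while preserving (4), and smooth $J$ while keeping $J_x\le0$. Then $q=Dp_x$ solves

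$$q_t=Dq_{xx}+h_uq+DJ_x \tag{11}$$

with zero initial and boundary values, so $q\le0$. The smoothed solutions converge to $p$ by compactness and uniqueness. ∎

## III. RESULTS

### A. The action potential

**Theorem 1.** *Let $\eta>0$. If $\tau_v$ is small enough, the following holds for all admissible profiles. Every cell fires, with $|t_a(x)-\theta(x)|\le\eta$. For $t\le\theta(x)-\eta$ we have $u\le\eta$, and for $t\ge\theta(x)+\eta$,*

$$\big|\,u(x,t)-U(t-\theta(x))-[\,p(x,t)-U(t)\,]\,\big|\le\eta. \tag{12}$$

The main difficulty is that the travel time may far exceed $\tau_v$. A front that broadened on the way could inactivate its own sodium gates and die. We exclude this by showing that it regains a fixed shape at regular intervals.

*Proof.* Fix a large $t_{\max}$ and a small $\delta$. Since $f\le0$ for $u\ge1$, comparison gives

$$0\le u\le\bar u:=1+J_{\rm amp}\tau_p+t_{\max}/\tau_{si}.$$

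**Step 1: two local barriers.** In the variables $\xi=y/\sqrt{\tau_d}$ and $\sigma=t/\tau_d$,

$$u_\sigma=u_{\xi\xi}+\sqrt{\tau_d}\,\beta u_\xi+vf(u)+\tau_d(h+J), \tag{13}$$

and $v$ decays on the scale $\tau_v/\tau_d\to\infty$. Intervals that extend past a cable end are understood by even reflection. Two facts hold for small $\tau_v$.

(P) *There is $R=R(\delta)$ such that, if $u\ge1-\delta$ on $[\xi'-R,\xi'+R]$ at some instant, then $u(\xi',\cdot)\ge1-\delta$ for as long as $v\ge1/2$ on that interval.*

To see this, solve $\psi''+f(\psi)/2=\gamma$ with $\psi(0)=1-\delta$ and $\psi'(0)=0$. For small $\gamma>0$, the first integral shows that $\psi$ decreases to zero at a finite distance $R$. The margin $\gamma$ absorbs the small terms of (13), so $\psi(\xi-\xi')$ is a stationary subsolution.

(Q) *If $v\ge1/2$ on $[\xi'-R',\xi'+R']$, then $u(\xi')\le1+C\tau_d+Ce^{-\mu R'}$, where $\mu^2=(1-u_c)/4$.*

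Indeed, $v\ge1/2$ there at all earlier times, and $f(1+z)\le-(1-u_c)z$ for $z\ge0$. Hence $1+C\tau_d+\bar u\cosh[\mu(\xi-\xi')]/\cosh(\mu R')$ is a supersolution.

**Step 2: propagation.** Put $\kappa=c_*/2$, define $W_0$ by $\phi(-W_0)=1-\delta/4$, and put $W=W_0+1+\kappa^{-1}\ln4$. For a large constant $H$, we construct positions $\xi_j$ at the times $\sigma_j=jH$ such that

- (i) $|\xi_j-\xi_{j-1}-c_*H|\le\delta c_*H$;
- (ii) $u(\cdot,\sigma_j)\ge1-\delta$ on $[\xi_{j-1}-2R,\xi_j]$;
- (iii) $u\le u_ce^{-\kappa(\xi-\xi_j-W)}$ for $\xi\ge\xi_j+W$ and $\sigma\le\sigma_j$.

Start with $\xi_0=y_a/\sqrt{\tau_d}$. The initial data satisfy (iii), and $u=1$ on $[0,\xi_0]$ takes the place of (ii).

We claim that the construction continues whenever $\tau_v$ is small and $\xi_j$ is farther than some fixed distance from the far end. Suppose not. Then there is a sequence of counterexamples with $\tau_v\to0$ in which that distance tends to infinity. In each, move the origin to $(\xi_j,\sigma_j)$.

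By (i) and (iii) at the earlier steps, a point at bounded distance behind the origin has been excited for only a bounded fast time. Therefore $v\to1$ locally uniformly. By (ii) and (P), $u(\cdot,0)\ge1-\delta$ on every bounded interval behind the origin. By (Q), $u\le1+o(1)$ locally. Parabolic estimates now give a subsequence that converges, locally uniformly for $\sigma>0$, to a solution $u^\infty$ of (6) with data in the class (10).

Front stability provides a time $H'$, depending only on that class, such that

$$|u^\infty-\phi(\xi-c_*\sigma-b)|\le\min\Big\{\frac\delta4,\frac{u_c-\phi(1)}2\Big\}\qquad(\sigma\ge H'). \tag{14}$$

We may assume $c_*H'\ge B_0+W$. Set $\xi_{j+1}=c_*H+b-W_0$. For large $H$, (i) holds because $|b|\le B_0$. Also $u^\infty(\cdot,H)\ge1-\delta/2$ behind $\xi_{j+1}$, which gives (ii).

It remains to recover (iii) with the same $W$. In the following barriers, we add to each exponential its mirror image in the far end. This enforces zero flux at the cost of a factor of at most 2.

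For $\xi\ge W$, the reaction terms in (13) are at most $2u$. With $A=\kappa^2+3$, comparison gives

$$u\le2\bar u\,e^{A\sigma-\kappa(\xi-W)}\qquad(\xi\ge W,\ \sigma\ge0). \tag{15}$$

Consider the region $H'\le\sigma\le H$, $\xi\ge c_*\sigma+b+1$. There $u<u_c$, by (15) for large $\xi$ and by (14) on the remaining bounded part. The reaction terms are thus nonpositive in this region. Since both $c_*$ and $3c_*/4$ exceed $\kappa$, comparison gives

$$u\le2u_ce^{-\kappa(\xi-c_*\sigma-b-1)}+2Be^{-\kappa(\xi-3c_*\sigma/4)},\qquad B=2\bar ue^{AH'+\kappa W}. \tag{16}$$

Take $H$ so large that $Be^{3\kappa c_*H/4}\le u_ce^{\kappa(c_*H-B_0)}$. Use (16) for $\sigma\ge H'$, (15) for $0\le\sigma\le H'$, and the previous instance of (iii) for $\sigma\le0$. Together they give

$$u\le4u_ce^{-\kappa(\xi-c_*H-b-1)}=u_ce^{-\kappa(\xi-\xi_{j+1}-W)}$$

for $\xi\ge\xi_{j+1}+W$ and $\sigma\le H$. This is (iii). No condition on $H$ involved the sequence, so we have a contradiction, and the claim follows.

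The construction stops at some $\xi_n$ within a bounded distance of the far end. After even reflection, the same compactness argument gives a limit that lies above a solution with data (10). Hence, after a further fixed fast time, $u\ge1-\delta$ from $\xi_n-2R$ to the end.

Now draw a staircase in the $(\xi,\sigma)$ plane. Its horizontal pieces lie at the times $\sigma_j$ and at this last time, and its vertical pieces lie at $\xi_j-R$. By (ii), (P) and (Q),

$$|u-1|\le\delta\quad\text{on the staircase}. \tag{17}$$

Let $t^+(y)$ be the physical time at which the staircase passes $y$. By (i) and (iii), each cell fires at most a bounded fast time before $t^+$. Summing (i) gives

$$|t^+-\theta|,\ |t_a-\theta|\le2M\delta+o(1). \tag{18}$$

Put $\rho=3M\delta$. Property (iii) also gives $u=o(1)$ for $t\le\theta-\rho$.

**Step 3: the sodium current holds $u$ near 1.** Smooth $\theta(y)$ to a function $\tilde\theta$ with zero slope at both ends and

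$$|\tilde\theta-\theta|+|\tilde\theta_y|+|\tilde\theta_{yy}|=O(\sqrt{\tau_d}).$$

Let $C_1>\sup(|h|+J)$. Choose a smooth function $Z(\alpha)$ with $0\le Z'\le C_1$, such that $Z=\delta$ for $\alpha\le t_{\rm Na}-3\rho$ and $Z'=C_1$ for $\alpha\ge t_{\rm Na}-2\rho$.

With $\alpha=t-\tilde\theta(y)$, the functions $1\pm Z(\alpha)$ are a supersolution and a subsolution above the staircase. Their diffusion terms are $o(1)$, and there are two cases.

- If $\alpha\le t_{\rm Na}-2\rho$, then (5) and (18) give $v/\tau_d\ge e^{\rho/\tau_v}/\tau_v\to\infty$. Since $|f(1\pm Z)|$ is bounded away from zero, the sodium term dominates and points toward 1.
- If $\alpha\ge t_{\rm Na}-2\rho$, then $Z'$ exceeds $|h|+J$, and the sodium term vanishes or points toward 1.

Together with (17), this proves

$$|u-1|\le C\delta\qquad(t^+\le t\le\theta+t_{\rm Na}+3\rho). \tag{19}$$

**Step 4: plateau and repolarization.** Fix $Y$ and any point $y_0$. On the window $|y-y_0|\le Y$, $\theta$ varies by $o(1)$. Apply Lemma 1 to $u(y,t)$ and $p(y,t-\theta(y_0))$, starting at $t_1=\theta(y_0)+t_{\rm Na}+2\rho$. There are four differences to control.

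- The initial values differ by at most $C\delta$, by (19).
- The slow gates differ by at most $C\delta$, by (18).
- The time integral of the remaining sodium term is at most $Ce^{-\rho/\tau_v}$, by (5).
- If the window meets the stimulated segment, then $\theta(y_0)=o(1)$, so the stimuli differ for a time $o(1)$. Otherwise both vanish.

Using also (19) for the earlier times, we obtain

$$|u(y,t)-p(y,t-\theta(y))|\le C(\delta+e^{-Y})+o(1)\qquad(t^+\le t\le t_{\max}).$$

Write $p=U+(p-U)$. By Lemma 2, the time shift can be dropped from $p-U$. Indeed, $\theta=o(1)$ when $y-y_a\le Y$, and $p-U\le Ce^{-Y}$ otherwise. Choosing $\delta$ small, $Y$ large and then $\tau_v$ small gives (12) up to $t_{\max}$.

Finally, after a fixed time independent of $t_{\max}$, we have $w/\tau_{si}\le1/(4\tau_r)$ and $vf(u)/\tau_d\le1/(4\tau_r)$ everywhere. From then on, $\max_xu$ falls at a rate of at least $1/(2\tau_r)$ until it reaches $u_c$, and afterwards decays exponentially. The same is true of $p$ and $U$. A sufficiently large initial choice of $t_{\max}$ therefore covers all later times. ∎

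### B. The pseudo-ECG

For an electrode at $x^\star>L$, the pseudo-ECG of Ref. [1] is

$$\Phi(t)=-\int_0^Lg\,u_x\,dx=g(0)u(0,t)+\int_0^Lg'u\,dx-g(L)u(L,t), \tag{20}$$

where $g(x)$ is a positive multiple of $(x^\star-x)^{-2}$. After normalization, a *distant electrode* corresponds to constant $g$. The second form of (20) shows that a uniform error in $u$ gives a uniform error in $\Phi$.

To delimit the T wave, fix any $t_0$ with

$$t_0>\max\{t_{\rm Na},\ \tau_p,\ \tau_w\ln(\tau_r/\tau_{si})\},\qquad U(t_0)>u_c.$$

For the MBR set the lower limit is about 73 ms, roughly half of the AP duration. For $t\ge t_0$ we have $h(u,e^{-t/\tau_w})<0$ at every $u>0$. Hence $U$ and $U_J$ decrease strictly to zero. So does $p(0,t)=\max_xp$, by comparison with spatially uniform solutions.

The T wave is $\mathcal T(s)=\Phi(t_L+s)$ for $s\ge t_0$. As in Ref. [1], its polarity is that of its larger deflection, which is the sign of

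$$\Pi=\sup_s\mathcal T+\inf_s\mathcal T.$$

Inserting (12) into (20) gives, uniformly in $s$ and over all admissible profiles,

$$\boxed{\ \mathcal T(s)=P(t_L+s)+\int_a^L\frac{g(x)}{c(x)}\,U'\big(s+t_L-\theta(x)\big)\,dx+o(1),\ } \tag{21}$$

where $P(t)=-\int_0^Lg\,p_x\,dx$.

By Lemma 2, $P\ge0$. The integral in (21) is negative because $U'<0$ after $t_0$. These two terms are the primary and secondary waves of Refs. [3,4], here derived from the cable equations with definite signs. They determine the polarity whenever their value of $\Pi$ stays away from zero.

### C. Constant diffusion coefficient

Equation (21) explains the upright T wave of the healthy cable.

If $\tau_p\le t_{\rm Na}$, then $p=U$ and $P=0$. Since $g$ is nondecreasing,

$$\mathcal T(s)\le-g(a)\,[U(s)-U(s+t_L)]+o(1).$$

With a short stimulus, the T wave is therefore negative to leading order, with or without a scar.

If $\tau_p>t_{\rm Na}$ and $D=D_0$ is fixed, then $t_L\to0$ and $\mathcal T\to P\ge0$. Up to time $t_0$ we have $p\ge U>u_c$, where $h$ is smooth. The localized stimulus makes $p$ nonconstant, so the strong maximum principle for (11) gives $p_x(\cdot,t_0)<0$ inside the cable. Thus $P(t_0)>0$ and the wave is upright.

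The scar simulations of Ref. [1] use $\tau_p=11$ ms, which exceeds $t_{\rm Na}=8.6$ ms. We assume $\tau_p>t_{\rm Na}$ from now on.

### D. Space-dependent diffusion coefficient

Let a scar occupy $[x_s,x_s+L_s]\subset(a,L]$, with a fixed conduction velocity $c_s$. We treat two admissible families, which differ in what is held fixed in the healthy tissue.

**Family A: fixed healthy velocity.** The velocity is $c_0$ outside the scar and $c_s=c_0\sqrt{1+\lambda}$ inside it, where $-1<\lambda<0$. Condition (8) allows edges of width $O(\sqrt{\tau_d})$, so the limiting shape is the rectangular defect of Ref. [1]. By Lemma 2, $p\to U_J$ for $x<a$ and $p\to U$ for $x>a$. Equation (20) then gives the limit

$$\mathcal T(s)=g(a)U_J(t_L+s)+\int_a^Lg'(x)\,U\Big(s+\int_x^L\frac{dx'}{c(x')}\Big)dx-g(L)U(s). \tag{22}$$

Only two scalar ordinary differential equations enter this formula.

**Family B: fixed healthy diffusion coefficient.** Here

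$$\sqrt D=\max\Big\{c_s\sqrt{\tau_d}/c_*,\ \min\big[\sqrt{D_0},\ M\operatorname{dist}(x,\text{scar})\big]\Big\}.$$

In this family the stimulus charge spreads through the healthy tissue. The delay outside the scar is $O(\sqrt{\tau_d}\,|\ln\tau_d|)$, so $t_L\to L_s/c_s$. Any two members with the same $x_s$ coincide on an initial $y$-interval whose length diverges. By Lemmas 1 and 2, $p$ therefore converges uniformly to a limit that is independent of $L_s$ and $c_s$, and that equals $U$ for $x\ge x_s$.

In either family, let $m(t)$ be the limit of $p(0,t)$. In Family A, $m=U_J$. The next theorem concerns the limiting T wave. By (21), each strict statement about polarity also holds for the cable itself once $\tau_v$ is small.

**Theorem 2.**

*(a) There is exactly one $t^*>0$ such that*

$$\sup_{s\ge t_0}[m(t^*+s)-U(s)]+\inf_{s\ge t_0}[m(t^*+s)-U(s)]=0. \tag{23}$$

*It is independent of the length and depth of the scar, and in Family A also of its position. At a distant electrode, the T wave is upright if $t_L<t^*$ and inverted if $t_L>t^*$.*

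*(b) If $t_L>t^*$, the T wave is inverted at every electrode $x^\star>L$. In particular, a scar of any length and position inverts it when $c_s<L_s/t^*$.*

*(c) In Family A, at every electrode, lengthening or deepening the scar strictly lowers $\mathcal T(s)$ for every $s$. The polarity can therefore change only once. Moving the scar toward the electrode never raises $\mathcal T(s)$.*

*(d) In Family B, at every electrode, lengthening or deepening the scar strictly lowers the area of the T wave.*

*Proof.* (a) For constant $g$, (12) and (20) give

$$\mathcal T(s)=g\,[m(t_L+s)-U(s)].$$

Comparison with uniform solutions shows that $m$ is strictly decreasing after $t_0$. Thus $\mathcal T(s)$ decreases strictly with $t_L$ at every $s$. Since $\mathcal T(s)\to0$ as $s\to\infty$, its nonzero extremes are attained. It follows that $\Pi$ is strictly decreasing in $t_L$, and it is also continuous.

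At $t_L=0$ we have $m\ge U$ and $m(t_0)>U(t_0)$. In Family A, the strict inequality follows from the equations for $U_J$ and $U$. In Family B, it follows from the strong maximum principle and the Hopf lemma for $p-U$, whose source $J$ is nonzero after $t_{\rm Na}$. Hence $\Pi>0$ at $t_L=0$. As $t_L\to\infty$, $\Pi\to-gU(t_0)<0$. There is therefore exactly one zero.

(b) Put $x_0=a$ in Family A and $x_0=x_s$ in Family B. The whole drop of $p$ lies in $x\le x_0$, and the whole delay lies in $x\ge x_0$. Since $g$ is nondecreasing, the two terms of (21) are at most

$$g(x_0)[m(t_L+s)-U(t_L+s)]\qquad\text{and}\qquad g(x_0)[U(t_L+s)-U(s)].$$

Adding them gives

$$\mathcal T(s)\le g(x_0)[m(t_L+s)-U(s)].$$

By (a), $\Pi<0$ when $t_L>t^*$. The last assertion follows from $t_L\ge L_s/c_s$.

(c) Lengthening or deepening the scar strictly increases $t_L$ and does not decrease any of the inner integrals in (22). Now $U_J$ and $U$ are strictly decreasing after $t_0$, and $g'\ge0$. Hence $\mathcal T(s)$ decreases strictly, and so does $\Pi$. Moving the scar to the right preserves $t_L$ and again does not decrease any inner integral.

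(d) Integrate (21) over $s$ and substitute $r=t_L-\theta(x)$:

$$\int_{t_0}^\infty\mathcal T\,ds=\int_{t_0+t_L}^\infty P\,dt-\int_0^{t_L}g(x_s+L_s-c_sr)\,U(t_0+r)\,dr.$$

Increasing $L_s$ or lowering $c_s$ increases $t_L$ and the argument of $g$. The first integral does not increase, and the second increases strictly. ∎

**The transition curve.** In Family A,

$$t_L=\frac{L-a+E}{c_0},\qquad E=L_s\big[(1+\lambda)^{-1/2}-1\big].$$

Thus $E$ is the length of healthy cable that would add the same delay as the scar. Put $E^*=c_0t^*-(L-a)$. At a distant electrode, the healthy cable has an upright T wave exactly when $E^*>0$. In that case the scar inverts it if and only if

$$\boxed{\ E>E^*,\qquad\text{equivalently}\qquad 1+\lambda<\Big(1+\frac{E^*}{L_s}\Big)^{-2}.\ } \tag{24}$$

At $E=E^*$, the positive and negative lobes have equal height. The spatial mean of $D$ does not control the transition, since (24) can hold with $|\lambda|L_s$ arbitrarily small.

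Table I compares this law with the twelve numerical curves of Ref. [1], where $L=3$ cm.

**Table I.** Largest value of $E$, in cm, available on each curve ($L_s=L-x_s$). Bold entries mark the curves on which Ref. [1] reports inversion.

| $\lambda$ | $x_s=0.5$ cm | $x_s=1$ cm | $x_s=2$ cm |
|---|---|---|---|
| $-0.8$ | **3.09** | **2.47** | 1.24 |
| $-0.7$ | **2.06** | **1.65** | 0.83 |
| $-0.6$ | **1.45** | 1.16 | 0.58 |
| $-0.5$ | 1.04 | 0.83 | 0.41 |

Any threshold between 1.24 and 1.45 cm separates the five curves that invert from the seven that do not. This is only a consistency check, because the threshold is fitted and the electrode of Ref. [1] is not distant. One constant does not locate the transition on every curve. In particular, Ref. [1] finds a shorter critical length at $x_s=1$ cm than at $x_s=0.5$ cm, which is the direction given by Theorem 2(c) for a nearby electrode.

### E. Recovering the diffusion profile

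Extend Family A to any fixed, positive, piecewise constant velocity $c(x)$. Let $X(t)$ be the position of the front, so that $\theta(X(t))=t$, and put $G(t)=g(X(t))$. At a given time, the strip excluded in Theorem 1 has spatial width $O(\eta)$. Hence (12) and (20) give, in the limit and for $0<t<t_L$,

$$\Phi(t)-g(a)[U_J(t)-U(t)]=G(t)+\int_0^tU'(t-r)\,G(r)\,dr. \tag{25}$$

The term $G(t)$ comes from the unit jump of $u$ at the front. The time $t_L$ is visible in the recording as a downward jump of size $g(L)$.

When the kinetics, stimulus and electrode are known, (25) is a Volterra equation of the second kind with a known bounded kernel. Successive substitution gives its unique solution $G$. For a finite electrode distance, $g$ is strictly increasing, so

$$X(t)=g^{-1}(G(t)),\qquad D(X(t))=\tau_d\,\dot X(t)^2/c_*^2. \tag{26}$$

One limiting trace therefore determines the position, length and depth of every scar in $(a,L)$.

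The recovery of $G$ is stable. For the MBR kinetics, $|U'|\le1/\tau_r$. By Gronwall's inequality, a uniform error in $\Phi$ is amplified in $G$ by at most $e^{t_L/\tau_r}$. Passing from $X$ to $D$ requires one differentiation.

## IV. CONCLUSIONS

We have proved that a defect in the diffusion coefficient inverts the T wave of the single-beat FK3V cable when the sodium current is fast. Equation (21) gives the wave for every admissible profile. It traces the upright polarity to the late part of the stimulus, and the inverted polarity to the conduction delay.

For a single scar, the qualitative condition of Ref. [1] is replaced by the threshold $t_L>t^*$. It is necessary and sufficient at a distant electrode, and sufficient at any electrode distance. In this limit, no scar is too short or too close to the far end to cause inversion. The inverse problem proposed in Ref. [1] reduces to a linear Volterra equation.

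The error in Theorem 1 tends to zero without an explicit rate. Our results therefore do not certify a numerical threshold at the MBR value $\tau_v=3.33$ ms. They also do not cover re-excitation, conduction block at an abrupt and very deep defect, or the empirical R-wave fit of Ref. [1]. An explicit error bound at finite $\tau_v$ remains open.
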